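\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\E{\mathscr{E}}
\def\Re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[]{Elementary proofs of Moln\'ar's theorems on automorphisms of the set of effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar determined the bijections of the set of effects which respect
convex combinations, and those which respect the product $ABA$. We give
short, self-contained proofs of both results and of their companion for
self-adjoint operators. For the product $ABA$ the implementing operator
is given by a formula. Neither Wigner's theorem nor projective geometry
is needed, and dimension two is covered by the same argument.
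\end{abstract}
\maketitle

An effect on a complex Hilbert space $H\neq\{0\}$ is an operator $A$
with $0\leq A\leq I$. The set $[0,I]$ of effects is closed under convex
combinations and under the Jordan triple product $ABA$. Moln\'ar
\cite{Mol00} found the automorphisms of the first structure, even for
the effects in an arbitrary factor. For $\dim H\geq 3$ he also found
those of the second, both on $[0,I]$ and on the set of all bounded
self-adjoint operators.

In the case of the triple product, every earlier proof known to us
obtains the implementing operator from a separate structure theorem. The
one in \cite{Mol00} quotes the description of the bijections of the
projections that preserve order and orthocomplements, which rests on the
fundamental theorem of projective geometry. Dimension two was added in
\cite[Corollary 7]{Mol03a}, in the equivalent language of the sequential
product, by way of a Pexider equation and Wigner's theorem. The extension
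to von Neumann algebras in \cite{Mol03b} uses Kadison's theorem on order
isomorphisms and the Bunce--Wright theorem. For hermitian matrices,
\v Semrl \cite{Sem} has recently outlined a reduction to the description
of adjacency preservers. In the affine case, \cite{Mol00} uses arcs of
projections, the connectedness of the unitary group, and Herstein's
theorem on Jordan homomorphisms \cite{Her}.

The purpose of this note is to prove all the theorems of \cite{Mol00},
under the same numbers, without any of these tools. The statements are
known, and only the proofs are offered as a contribution. The main point
for the triple product is to reverse the usual order of the argument. We
first get linearity, by looking at one rank-one projection at a time.
Then the formula $Ae\mapsto\phi(A)e'$, for suitable unit vectors $e,e'$,
gives the implementing operator on a real hyperplane, which already meets
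every complex line nontrivially. The main point in the affine case is to
centre the effects at $I/2$, after which two algebraic identities do the
work.

Several ingredients are borrowed. The treatment of projections and the
scalar function $f$ in Theorem~\ref{T:triple} are adapted from
\cite{Mol00}. Compression by abelian projections is used to prove
additivity in finite type I algebras in \cite{Mol03b}. The formula
$Ae\mapsto\phi(A)e'$ is the classical device for showing that algebra
automorphisms of $B(H)$ are spatial. In Theorem~\ref{T:affine}, the use
of extreme points goes back to Kadison \cite{Kad}, and the passage from
them to squares is the one used in \cite{Mol00}. That an isometry sends
$I$ to a central element is known for all unital JB-algebras \cite{IR}.
The last part of that proof is a version for self-adjoint elements of the
argument of Herstein, Smiley and Bre\v sar \cite{Her,Smi,Bre}. No result
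of these papers is assumed.

We write $B(H)$ for the algebra of bounded operators on $H$ and $B_s(H)$
for its self-adjoint part. For a factor $\A\subset B(H)$, that is, a von
Neumann algebra with centre $\mathbb CI$, we put $\A_s=\A\cap B_s(H)$ and
$\E(\A)=\A\cap[0,I]$. A map is affine if it preserves convex
combinations. The inner product is linear in the first variable,
$x\otimes y$ is the operator $z\mapsto\ip zy x$, and $P_x=x\otimes x$ for
a unit vector $x$. To make signs uniform we shall use the following
remark.
\begin{itemize}
\item[$(*)$] A real linear space is not the union of two proper subspaces.
\end{itemize}
Indeed, if $u$ lies outside the first subspace and $v$ outside the
second, then one of $u$, $v$, $u+v$ lies outside both.

We begin with the affine structure.

\begin{theorem}\label{T:affine}
For every affine bijection $\phi:\E(\A)\to\E(\A)$, where $\A$ is a
factor, there is a *-automorphism or a *-antiautomorphism $\Phi$ of $\A$
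such that
\[
\phi(A)=\Phi(A)\quad(A\in\E(\A))
\qquad\text{or}\qquad
\phi(A)=\Phi(I-A)\quad(A\in\E(\A)).
\]
\end{theorem}

\begin{proof}
The closed unit ball of $\A_s$ is $\B=2\E(\A)-I$, and
$\psi(2A-I)=2\phi(A)-I$ defines an affine bijection of $\B$. The origin
is the only centre of symmetry of $\B$: if $C\neq0$, the reflection of
$-C/\|C\|$ in $C$ has norm $1+2\|C\|$. Hence $\psi(0)=0$. It follows that
$L(X)=r\psi(X/r)$, for $r>\|X\|$, is independent of $r$ and defines a
real-linear extension of $\psi$. As $L$ maps $\B$ bijectively onto $\B$,
it is an isometry of $\A_s$ onto itself.

The extreme points of $\B$ are the symmetries, that is, the $X\in\A_s$
with $X^2=I$. Indeed, $X\pm(I-|X|)\in\B$ for every $X\in\B$, so an
extreme point has $|X|=I$. Conversely, if $X^2=I$ and $X\pm Y\in\B$, then
$2I+2Y^2=(X+Y)^2+(X-Y)^2\leq 2I$, so $Y=0$. Thus $L$ permutes the
symmetries, and in particular $S=L(I)$ is one. Since $L$ is a surjective
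isometry, $S$ inherits from $I$ the property
\[
\max\{\|S+Y\|,\|S-Y\|\}=1+\|Y\|\qquad(Y\in\A_s).
\]
Take $Y=X-SXS$ with $X\in\A_s$. Then $SY=-YS$, so $(S\pm Y)^2=I+Y^2$.
Therefore $(1+\|Y\|)^2=1+\|Y\|^2$, and $Y=0$. This shows that $S$ is
central, so $S=\pm I$. Put $\Phi=\pm L$, with the sign chosen to make
$\Phi(I)=I$. Then $\phi(A)=\Phi(A)$ if $S=I$, and $\phi(A)=\Phi(I-A)$ if
$S=-I$.

Being unital and preserving symmetries, $\Phi$ preserves projections. It
also preserves their orthogonality, since two projections are orthogonal
exactly when their sum is a projection. So $\Phi(A^2)=\Phi(A)^2$ for real
combinations of mutually orthogonal projections, and then for all
$A\in\A_s$ by the spectral theorem and continuity. Consequently $\Phi$
preserves $A\circ B=AB+BA$, and also $2ABA=A\circ(A\circ B)-A^2\circ B$.

It remains to see what happens to $A\times B=i(AB-BA)$. Fix
$A,B\in\A_s$, and put $K=\Phi(A\times B)$ and $K'=\Phi(A)\times\Phi(B)$.
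Apply $\Phi$ to the identity
\[
(A\times B)C(A\times B)=2A(BCB)A+2B(ACA)B-(A\circ B)C(A\circ B),
\]
where $C\in\A_s$. We get $KZK=K'ZK'$ for $Z=\Phi(C)$, and hence for all
$Z\in\A$. For the self-adjoint operators $X=K-K'$ and $Y=K+K'$ this says
that $XZY=-YZX$ for all $Z\in\A$. Using this for $Z$, $I$ and $XZ$ in
turn, we find
\[
X^2ZY=-XYZX=YXZX=-X^2ZY,
\]
so $X^2\A Y=\{0\}$. The closed span of $\A YH$ is invariant under $\A$
and its commutant, so the projection onto it is central, and is $0$ or
$I$. Hence $Y=0$ or $X=0$, that is,
\[
\Phi(A\times B)=\pm\,\Phi(A)\times\Phi(B).
\]
Both sides are bilinear. By $(*)$, for each $A$ one sign serves for all
$B$, and by $(*)$ again one sign serves for all $A$ and $B$. Since
$2AB=A\circ B-i\,A\times B$, the complex-linear extension of $\Phi$ is a
*-automorphism if this sign is plus, and a *-antiautomorphism if it is
minus.
\end{proof}

For $\A=B(H)$ the conclusion takes a concrete form.

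\begin{corollary}
Every affine bijection of $[0,I]$ is $A\mapsto UAU^*$ or
$A\mapsto U(I-A)U^*$, with $U$ unitary or antiunitary.
\end{corollary}

\begin{proof}
The map $\Phi$ of Theorem~\ref{T:affine} is the identity if $\dim H=1$.
Otherwise its restriction to $[0,I]$ satisfies the hypothesis of
Theorem~\ref{T:triple} below.
\end{proof}

We turn to the triple product. The next proof is independent of the
preceding ones.

\begin{theorem}\label{T:triple}
Let $\dim H\geq2$, and let $\phi$ be a bijection of $[0,I]$ such that
\begin{equation}\label{E:triple}
\phi(ABA)=\phi(A)\phi(B)\phi(A)
\end{equation}
for all effects $A,B$. Then there is a unitary or antiunitary operator
$U$ on $H$ with
\[
\phi(A)=UAU^*\qquad(A\in[0,I]).
\]
\end{theorem}

\begin{proof}
Taking $A=\phi^{-1}(0)$, $B=0$ in \eqref{E:triple} gives $\phi(0)=0$.
Taking $A=I$, $B=\phi^{-1}(I)$ gives $\phi(I)^2=I$, so $\phi(I)=I$. Hence
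$\phi(A^2)=\phi(A)^2$, and the bijection $\phi$ permutes the projections.
For projections, $P\leq Q$ means $QPQ=P$, and $PQ=0$ means $QPQ=0$, so
both relations are preserved in both directions. The rank-one projections
are the minimal nonzero ones, and $I-Q$ is the largest projection
orthogonal to $Q$. Therefore $\phi$ permutes the rank-one projections,
and $\phi(I-Q)=I-\phi(Q)$ for every projection $Q$.

For each unit vector $x$ choose a unit vector $x'$ with
$\phi(P_x)=P_{x'}$. Fix $x$. Since
$\phi(tP_x)=P_{x'}\phi(tP_x)P_{x'}$, we can write
$\phi(tP_x)=f(t)P_{x'}$ with $f(t)$ real. Applying $\phi$ to
$P_xAP_x=\ip{Ax}{x}P_x$, we obtain
\begin{equation}\label{E:f}
\ip{\phi(A)x'}{x'}=f(\ip{Ax}{x}).
\end{equation}
We have $f(0)=0$, $f(1)=1$ and, by \eqref{E:triple},
$f(s^2t)=f(s)^2f(t)$. So $f(s^2)=f(s)^2$, and $f$ is nonnegative and
multiplicative on $[0,1]$. As $\dim H\geq2$, every $t\in[0,1]$ equals
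$\ip{Qx}{x}$ for some projection $Q$, and \eqref{E:f} for $Q$ and $I-Q$
gives $f(t)+f(1-t)=1$. For $a,b\geq0$ with $0<a+b\leq1$, put $t=a/(a+b)$
and multiply by $f(a+b)$ to get $f(a)+f(b)=f(a+b)$. Thus $f$ is
increasing on $[0,1]$ and fixes the rationals there, so
\begin{equation}\label{E:id}
f(t)=t\qquad(0\leq t\leq1).
\end{equation}

Write $A\in B_s(H)$ as a real combination $\sum c_jA_j$ of effects, and
put $\Phi(A)=\sum c_j\phi(A_j)$. By \eqref{E:f} and \eqref{E:id},
\begin{equation}\label{E:form}
\ip{\Phi(A)x'}{x'}=\ip{Ax}{x}\qquad(\|x\|=1).
\end{equation}
Every vector is a multiple of some $x'$, so \eqref{E:form} determines
$\Phi(A)$. Hence $\Phi$ is a well-defined real-linear extension of
$\phi$. It maps onto $B_s(H)$, because its range contains the effects.
It also satisfies \eqref{E:triple} on all of $B_s(H)$. Indeed, for
$A\in B_s(H)$ and $B\in[0,I]$, apply \eqref{E:triple} to $\frac12I+tA$,
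which is an effect for small $|t|$, and compare the coefficients of
$t^2$. Then use linearity in $B$.

We now construct $U$. Fix a unit vector $e$. The vectors $Ae$ with
$A\in B_s(H)$ form the real hyperplane $M=\mathbb Re\oplus e^\perp$: for
$t\in\mathbb R$ and $y\perp e$, the operator
$tP_e+y\otimes e+e\otimes y$ sends $e$ to $te+y$. Define $M'$ in the same
way from $e'$. For $A,B\in B_s(H)$, \eqref{E:triple} and \eqref{E:form}
give
\[
\ip{\Phi(B)\Phi(A)e'}{\Phi(A)e'}=\ip{\Phi(ABA)e'}{e'}=\ip{BAe}{Ae}.
\]
The case $B=I$ shows that
\[
V(Ae)=\Phi(A)e'
\]
is a well-defined real-linear isometry of $M$ onto $M'$, and the general
case reads
\begin{equation}\label{E:V}
\ip{\Phi(B)Vx}{Vx}=\ip{Bx}{x}\qquad(x\in M,\ B\in B_s(H)).
\end{equation}
Since $V$ preserves real parts of inner products and $Ve=e'$, it maps
$e^\perp$ onto $(e')^\perp$.

Let $y\perp e$, and choose $B$ with $\Phi(B)=Vy\otimes Vy$. The right
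side of \eqref{E:V} is the same for $iy$ and for $y$, so
$|\ip{V(iy)}{Vy}|=\|y\|^2$. Also
$\Re\ip{V(iy)}{Vy}=\Re\ip{iy}{y}=0$. The equality case of the
Cauchy--Schwarz inequality yields $V(iy)=\pm iVy$, and by $(*)$ one sign
serves for all $y\perp e$. According as it is plus or minus, set
\[
U(\lambda e+y)=\lambda e'+Vy
\qquad\text{or}\qquad
U(\lambda e+y)=\bar\lambda e'+Vy
\qquad(\lambda\in\mathbb C,\ y\perp e).
\]
Then $U$ is unitary or antiunitary and extends $V$. Every vector is a
complex multiple of a vector in $M$, so \eqref{E:V} gives
$\ip{\Phi(B)Ux}{Ux}=\ip{Bx}{x}$ for all $x\in H$. This means that
$\Phi(B)=UBU^*$.
\end{proof}

The same argument applies to self-adjoint operators, once a sign has been
removed. In Theorem~\ref{T:triple} and in the result below, the map
$t\mapsto t^3$ shows that dimension one must be excluded.

\begin{theorem}
Let $\dim H\geq2$, and let $\phi$ be a bijection of $B_s(H)$, not assumed
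to be linear, which satisfies \eqref{E:triple} for all $A,B\in B_s(H)$.
Then there are $c\in\{1,-1\}$ and a unitary or antiunitary operator $U$
on $H$ with
\[
\phi(A)=cUAU^*\qquad(A\in B_s(H)).
\]
\end{theorem}

\begin{proof}
By \eqref{E:triple} and surjectivity, $\phi(I)X\phi(I)=X$ for every
$X\in B_s(H)$. So $\phi(I)$ is a symmetry commuting with $B_s(H)$, and
$\phi(I)=\pm I$. Replacing $\phi$ by $-\phi$ if necessary, we assume that
$\phi(I)=I$.

The proof of Theorem~\ref{T:triple} up to \eqref{E:id} now applies
unchanged, with $f$ defined on $\mathbb R$ and \eqref{E:f} valid for all
$A\in B_s(H)$. The equation $f(s^2t)=f(s)^2f(t)$ gives $f(st)=f(s)f(t)$
for $s\geq0$ and all real $t$. Taking $t=1/s$, we get $f(s)=s$ for $s>1$
as well. Moreover $f(-1)^2=f(1)=1$, and $f$ is injective because $\phi$
is. So $f(-1)=-1$, and $f$ is the identity on $\mathbb R$. Thus
\eqref{E:form} holds with $\Phi=\phi$, which forces $\phi$ to be
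real-linear. The construction of $U$ in the last two paragraphs of that
proof applies to $\Phi=\phi$ and gives $\phi(A)=UAU^*$.
\end{proof}

\end{document}
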